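\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypotheses}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Variability of growth rates lowers the Malthus parameter\\ in size-structured division models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider cells which grow exponentially, each at its own random rate, and divide under size control. Olivier observed numerically that such a population grows more slowly than one in which every cell has the mean rate. We prove this for every distribution of rates with compact support in $(0,\infty)$ and for a class of division rules containing all sizers and adders with non-decreasing division rate. The proof gives an explicit upper bound on the Malthus parameter, which is attained for uniform fragmentation. It allows asymmetric division and inheritance of the rate with probability $h$. For division into $m$ equal parts, variability is never an advantage in this class if and only if $\log m\leq 1-h$. We also show that Olivier's inequality can fail for non-monotone division rates and for very asymmetric division. The method is to build a positive super-solution of the adjoint eigenproblem along a tagged lineage. We conclude with an application to invasion in a chemostat.

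\paragraph{Mathematics Subject Classification (MSC2020):} 60J80, 60J85, 35Q92, 45C05, 92D25.
\end{abstract}

\section{Introduction}

Genetically identical bacteria kept in the same medium do not grow at the same speed. The size of each cell increases roughly exponentially, at a rate which varies from cell to cell and is weakly correlated between mother and daughter \cite{Kiviet,Taheri}. The fate of a strain depends on a single number, the exponential growth rate of the whole population, called the \emph{Malthus parameter}. It is natural to ask whether variability raises or lowers this number when the mean individual rate $\bar v$ is fixed.

Two effects compete. Fast cells build more biomass and leave descendants earlier, which favors variability. Slow cells keep their rate for a longer time before dividing, which penalizes it. The balance depends on the whole sequence of sizes along a lineage, so it cannot be read from one cell cycle.

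A size-structured branching model with variable rates was introduced by Doumic, Hoffmann, Krell and Robert \cite{DHKR}. Olivier \cite{Olivier} asked how variability affects the Malthus parameter and obtained analytical answers for age-structured models. For the size-structured model, her simulations with plausible division rates gave a Malthus parameter smaller than $\bar v$, by about $2\%$ for realistic coefficients of variation. Lin and Amir \cite{LA1,LA2} reached the same conclusion by small-noise approximations and simulations, and found that strong heredity reverses it; see \cite{GT} for recent work in this direction. Rat and Tournus \cite{RT} studied the eigenproblem and the long-time behavior for finitely many rates. The closest rigorous work is that of Doumic, Rat and Tournus \cite{DRT}, who obtained explicit formulas in two solvable cases: constant coefficients, and exponential growth with uniform fragmentation. To our knowledge, the inequality observed by Olivier has remained unproved in its original setting of equal mitosis, where no such formula is available.

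The goal of this article is to prove this inequality and to determine its limits. Suppose that a daughter keeps the rate of her mother with probability $h$ and otherwise draws a new rate $V$ of mean $\bar v$. For equal mitosis and $h\leq 1-\log2$, we obtain
\[
 \Lambda\;\leq\;\bar v-\Bigl(1-\frac{\log 2}{1-h}\Bigr)\frac{\var(V)}{v_+}\,,
\]
where $\Lambda$ is the Malthus parameter and $v_+$ is the largest possible rate. Olivier's case is $h=0$. The variance need not be small, and the bound does not depend on the division rate, provided that this rate satisfies natural monotonicity conditions. The critical value $h=1-\log 2\approx0.307$ cannot be improved.

Our starting point is the approach of Campillo, Champagnat and Fritsch \cite{CCF} to invasion in growth-fragmentation-death models. They turn a positive solution of the adjoint eigenproblem into a martingale of the branching process, and then compare the weighted population with the total population. We follow the same two steps, with a super-solution in place of the unknown eigenfunction. The new point is its construction. It has the form $\psi+\psi'/\theta$, where $\psi$ is convex and non-increasing and solves an equation in which the law of the rates enters only through one non-negative kernel. We also use the classical size-biased lineage (see \cite{DHKR,BW}) and aging conditions from reliability theory \cite{BP}.

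Section \ref{sec.model} describes the model and its tagged lineage. Section \ref{sec.upper} contains the upper bound, Theorem \ref{th.main}, and its proof. Section \ref{sec.lower} gives lower bounds, the sharp threshold (Theorem \ref{th.threshold}) and counterexamples. Section \ref{sec.chemostat} interprets the results in terms of invasion.

\section{Modeling of the problem}
\label{sec.model}

\subsection{Basic mechanisms}

A cell has a size $x=e^y$ and a growth rate $v$, which is constant during its life. It is subject to the following mechanisms, whose random ingredients are drawn independently.

\begin{enumerate}
\item \textbf{Growth:} the size satisfies $\dot x=vx$, that is $\dot y=v$.
\item \textbf{Division:} a cell born with log-size $y$ divides at log-size $Z=y+\xi$, where $\xi\in[0,\infty)$ is random with a law depending only on $y$. The \emph{division rule} is
\[
 S(y,z)=\PP_y(Z>z)\,,\qquad z\geq y\,.
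\]
The cell is replaced by $m\geq2$ daughters, which receive fractions $r_1,\dots,r_m>0$ of its size. These fractions have a fixed joint law and sum to $1$.
\item \textbf{Inheritance:} each daughter keeps the rate of her mother with probability $h\in[0,1)$. Otherwise she draws a new rate from a law $\rho$.
\end{enumerate}

We write $V$ for a random variable with law $\rho$, and $\bar v=\EE V$. Along a lineage, $\rho$ is the stationary law of the rates and $h$ is the mother-daughter correlation. The fractions enter only through the law of the positive random variable $A$ defined by
\[
 \EE f(A)=\EE\sum_{i=1}^m r_i\,f(-\log r_i)\,.
\]

Unless stated otherwise, the following assumptions are in force.

\begin{hypotheses}
\label{hyp}
\begin{enumerate}
\item[\rm(H1)] $\rho$ is not a Dirac mass and is supported in an interval $[v_-,v_+]\subset(0,\infty)$.
\item[\rm(H2)] $S(y,z)\leq S(y,t)\,S(t,z)$ for all $y\leq t\leq z$.
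\item[\rm(H3)] For each $s\geq0$, the function $y\mapsto S(y,y+s)$ is non-increasing.
\item[\rm(H4)] For each $s>0$, $S(y,y+s)$ tends to $0$ as $y\to+\infty$ and to $1$ as $y\to-\infty$.
\item[\rm(H5)] There exists $\alpha>0$ such that $\EE(A-s)^+\leq\alpha\,\PP(A>s)$ for all $s\geq0$.
\end{enumerate}
\end{hypotheses}

Assumption (H2) says that a cell which has already grown to a given size divides no later, in law, than a newborn of that size. Assumption (H3) says that larger newborns grow by a smaller factor.

\begin{remark}[Division rules]
\label{rem.rules}
A \emph{sizer} divides with probability $B(x)\,\dif x$ while growing from $x$ to $x+\dif x$. Then (H2) is an equality. Assumptions (H3) and (H4) hold if $xB(x)$ is non-decreasing, with limits $0$ at $0$ and $\infty$ at $\infty$.

More generally, let this probability be $B(x-p\,x_b)\,\dif x$, where $x_b$ is the size at birth, $p\in[0,1]$, and $B:[0,\infty)\to[0,\infty)$ is non-decreasing and not identically zero. The case $p=1$ is the \emph{adder}. Then (H2) holds because $B(x-p\,x_b)$ is non-increasing in $x_b$, and (H3), (H4) follow from
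\[
 -\log S(y,y+s)=e^y\int_1^{e^s}B\bigl(e^y(u-p)\bigr)\,\dif u\,.
\]
The \emph{perfect sizer} $S(y,z)=\ind_{\{z<0\}}$ also satisfies (H2)--(H4).
\end{remark}

\begin{remark}[Fractions]
\label{rem.fractions}
For division into $m$ equal parts, $A=\log m$ and (H5) holds with $\alpha=\log m$. For $m=2$ and $r_1$ uniform on $(0,1)$, $A$ is exponential with mean $1/2$ and (H5) holds with $\alpha=1/2$.

For $m=2$, one can take $\alpha=\log2$ whenever $r_1$ is symmetric about $1/2$ and unimodal. Indeed, (H5) is stable under mixtures, so it is enough to consider $r_1$ uniform on $[l,1-l]$ with $l<1/2$. If $e^{-s}>1-l$, then $A>s$ a.s.\ and $\EE A\leq\log 2$, since $\EE A$ is a mean binary entropy. If $l<e^{-s}\leq 1-l$, then given $A>s$ the variable $A-s$ is an exponential variable of mean $1/2$ conditioned to stay below a constant. Its mean is at most $1/2$.
\end{remark}

\subsection{The Malthus parameter}

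The population starts from one newborn with log-size $y_0$ and a rate drawn from $\rho$. Let $M_t$ be the sum of the sizes of the cells alive at time $t$. The Malthus parameter is
\[
 \Lambda=\limsup_{t\to\infty}\frac1t\log\EE M_t\,.
\]
If all cells had the rate $\bar v$, we would have $M_t=e^{y_0+\bar vt}$ and $\Lambda=\bar v$, for any division rule.

For a sizer with equal mitosis, $h=0$ and $\rho$ having a density, the model is the individual-based version of the equation considered in \cite{Olivier},
\begin{equation}
\label{eq.pde}
 \partial_tn+\partial_x(vx\,n)+vxB(x)\,n=4\rho(v)\int v'\,2xB(2x)\,n(t,2x,v')\,\dif v'\,.
\end{equation}
If the mean density multiplied by $e^{-\lambda t}$ converges to a non-zero limit in $L^1(x\,\dif x\,\dif v)$, then $\lambda=\Lambda$. Our definition thus agrees with the one based on the principal eigenvalue of \eqref{eq.pde}, and does not require the existence of eigenelements.

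\subsection{The tagged lineage}

At each division, we follow daughter $i$ with probability $r_i$. Let $Y_n$ and $Z_n=Y_n+\xi_n$ be the log-sizes at birth and at division of the $n$-th tagged cell, $n\geq0$. Then $Y_{n+1}=Z_n-A_n$, where the $A_n$ are independent copies of $A$. These sequences are independent of the rates. We set
\[
 \sigma_0=0\,,\quad \sigma_{n+1}=\sigma_n+\xi_n\,,\qquad
 N_s=n\ \text{ and }\ X_s=Y_n+s-\sigma_n\quad\text{for }\sigma_n\leq s<\sigma_{n+1}\,.
\]
We call $s$ the \emph{growth clock}. It is related to the time $t$ by $s=U_t:=\int_0^tV_u\,\dif u$, where $V_u$ is the rate of the tagged cell at time $u$.

We have $\sigma_n\to\infty$ a.s. Indeed, on the event $\{\sum\xi_n<\infty\}$ we have $Y_n\to-\infty$. By (H4) and the conditional Borel--Cantelli lemma, $\xi_n>1$ infinitely often on this event, which therefore has probability zero.

The size of a cell at time $t$ is the product of $e^{y_0}$, of the exponential of the integrated rate along its ancestry, and of the fractions along its ancestry. The product of these fractions is the probability that the cell is tagged. Summing over cells gives
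\begin{equation}
\label{eq.mto}
 \EE M_t=e^{y_0}\,\EE\,e^{U_t}\,.
\end{equation}

A \emph{renewal} is a division at which the tagged daughter draws a new rate. A \emph{run} is the part of the lineage which goes from the start, or from a renewal, to the next renewal. For $\lambda>0$, we set
\[
 W=1-\frac\lambda V\,,\qquad g(s)=\EE\,e^{sW}\,.
\]
When the growth clock advances by $s$ within a run of rate $V$, the quantity $U_t-\lambda t$ increases by $sW$. For measurable $f\geq0$, we define
\begin{gather*}
 P_sf(y)=\EE_y\bigl[h^{N_s}f(X_s)\bigr]\,,\qquad
 \G f(y)=\int_0^\infty g(s)\,P_sf(y)\,\dif s\,,\\
 \K f(y)=(1-h)\sum_{n\geq0}h^{n}\,\EE_y\bigl[g(\sigma_{n+1})\,f(Y_{n+1})\bigr]\,,
\end{gather*}
with $0^0=1$. The family $(P_s)$ need not be a semigroup, since the division rule may depend on the size at birth.

\begin{lemma}
\label{lem.runs}
For any $\lambda>0$,
\begin{equation}
\label{eq.laplace}
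 \EE\int_0^\infty V_t\,e^{U_t-\lambda t}\,\dif t=\sum_{k\geq0}\K^k\G1(y_0)\,.
\end{equation}
Moreover, if $\sup_k\K^k1(y_0)=\infty$, then $\Lambda\geq\lambda$.
\end{lemma}

\begin{proof}
The first run consists of $n+1$ cells with probability $(1-h)h^n$, and its rate is independent of the sizes. Let $\tau_k$ be the time of the $k$-th renewal, with $\tau_0=0$. By the Markov property at renewals, $\K^kf(y_0)$ is the expectation of $e^{U_{\tau_k}-\lambda\tau_k}$ multiplied by the value of $f$ at the log-size of the daughter born at this renewal. By the change of variable $s=U_t$, the first run contributes $\int_0^\infty g(s)\,\EE_{y_0}[h^{N_s}]\,\dif s=\G1(y_0)$ to the left side of \eqref{eq.laplace}. Summing over runs gives \eqref{eq.laplace}.

Since $U$ is increasing, $e^{U_{\tau_k}-\lambda\tau_k}\leq\sum_{j\geq0}e^{U_{j+1}-\lambda j}$. If $\Lambda<\lambda$, the right side is integrable by \eqref{eq.mto}, so that $\K^k1(y_0)$ is bounded.
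\end{proof}

\section{Upper bound on the Malthus parameter}
\label{sec.upper}

For $\gamma\in(0,1]$, let $\lambda_\gamma$ be the solution of
\begin{equation}
\label{eq.lambda}
 \EE\biggl[\frac{V}{(1-\gamma)V+\gamma\lambda_\gamma}\biggr]=1\,.
\end{equation}
It exists, is unique and belongs to $[v_-,v_+]$, because the expectation is continuous and decreasing in $\lambda_\gamma$, at least $1$ at $v_-$ and at most $1$ at $v_+$.

\begin{theorem}
\label{th.main}
Under Assumptions \ref{hyp}, suppose that $\gamma:=\alpha/(1-h)\leq1$. Then, for any initial size,
\[
 \Lambda\;\leq\;\lambda_\gamma\;\leq\;\bar v-(1-\gamma)\,\frac{\var(V)}{v_+}\,.
\]
\end{theorem}

With Remarks \ref{rem.rules} and \ref{rem.fractions}, this answers Olivier's question.

\begin{corollary}
\label{cor.olivier}
Consider a sizer or an adder with a non-decreasing, non-zero division rate $B$. Suppose that division is binary, with equal or symmetric unimodal fractions, and that $h<1-\log2$. Then $\Lambda<\bar v$ for every $\rho$ satisfying {\rm(H1)}.
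\end{corollary}

The rest of this section is devoted to the proof of Theorem \ref{th.main}. We fix $\lambda>\lambda_\gamma$, so that $\EE[1/(1-\gamma W)]<1$. We have $W\leq w_+:=1-\lambda/v_+<1\leq1/\gamma$. By continuity, we can choose $c$ and $\theta$ close to $1/\gamma$ such that
\begin{equation}
\label{eq.param}
 \max(0,w_+)<c<\theta<\frac{1-h}{\alpha}\,,\qquad \theta\,\EE\Bigl[\frac1{c-W}\Bigr]\leq1\,.
\end{equation}
We set $\varepsilon=\theta-c>0$. We are going to construct $\varphi\geq0$ such that $\K\varphi+\varepsilon\,\G1\leq\varphi$, which bounds the series in \eqref{eq.laplace}.

\subsection{Two preliminary lemmas}

The first lemma contains all that we need about the fractions.

\begin{lemma}
\label{lem.A}
For any non-negative non-decreasing function $f$ on $[0,\infty)$,
\begin{equation}
\label{eq.A}
 \EE\int_0^Af(s)\,\dif s\leq\alpha\,\EE f(A)\,.
\end{equation}
Moreover, $\EE\,e^{\theta A}<\infty$ and $q:=h\,\EE\,e^{\theta A}<1$.
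\end{lemma}

\begin{proof}
For the indicator function of a half-line, \eqref{eq.A} follows from (H5). The general case follows from $f=\int_0^\infty\ind_{\{f>u\}}\,\dif u$. With $f(s)=\theta e^{\theta(s\wedge n)}$, we get $\EE\,e^{\theta(A\wedge n)}-1\leq\alpha\theta\,\EE\,e^{\theta(A\wedge n)}$. Hence $\EE\,e^{\theta A}\leq1/(1-\alpha\theta)$, and $1-\alpha\theta>h$ by \eqref{eq.param}.
\end{proof}

The second lemma contains all that we need about the rates. It rests on the classical fact that the renewal density of a mixture of exponentials is again such a mixture (see \cite{Kingman}). The symbol $*$ denotes convolution on $[0,\infty)$.

\begin{lemma}
\label{lem.kappa}
There exists a continuous function $\kappa\geq0$ such that $\kappa(r+s)\leq e^{cr}\kappa(s)$ for all $r,s\geq0$, and
\begin{equation}
\label{eq.kappa}
 g'+\varepsilon g=g*\kappa-\kappa/\theta\,.
\end{equation}
\end{lemma}

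\begin{proof}
Let $\mu$ be the law of $W$, which has compact support. On $L^2(\mu)$, consider the bounded self-adjoint operator $Hf(w)=wf(w)+\theta\langle1,f\rangle$. By the Cauchy--Schwarz inequality and \eqref{eq.param},
\[
 \theta\langle1,f\rangle^2\leq\theta\int\frac{\mu(\dif w)}{c-w}\int(c-w)f(w)^2\mu(\dif w)\leq\int(c-w)f(w)^2\mu(\dif w)\,.
\]
Hence $H\leq c$. By the spectral theorem, $u(s):=\theta\langle1,e^{sH}1\rangle$ equals $\int e^{sx}\nu(\dif x)$ for a finite positive measure $\nu$ with compact support in $(-\infty,c]$. The function
\[
 \kappa(s):=c\,u(s)-u'(s)=\int(c-x)\,e^{sx}\,\nu(\dif x)
\]
is non-negative and satisfies $\kappa(r+s)\leq e^{cr}\kappa(s)$.

Duhamel's formula gives $u/\theta-g*u=g$. Differentiating and using $u(0)=\theta$, we get $u'/\theta-g*u'=g'+\theta g$. Therefore $\kappa/\theta-g*\kappa=cg-g'-\theta g$, which is \eqref{eq.kappa}.
\end{proof}

\subsection{Monotonicity along a run}

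Let $L>y_0$. From now on and until the proof of Theorem \ref{th.main}, we force cells to divide at log-size $L$, that is, we replace $S(y,z)$ by $S(y,z)\ind_{\{z<L\}}$. This rule still satisfies (H2)--(H4). If $y<L$, then under $\PP_y$ we have $X_s<L$, $Y_n<L$ and $Z_n\leq L$. The operators $P_s$, $\G$ and $\K$ now depend on $L$, but $\theta$, $c$, $\varepsilon$, $q$ and $\kappa$ do not.

Let $\C$ be the set of non-increasing functions $\psi:\RR\to[1,\infty)$ which equal $1$ on $[L,\infty)$ and are such that $e^{\theta y}\psi(y)$ is non-decreasing.

\begin{lemma}
\label{lem.mono}
Let $\psi\in\C$ and $r,s\geq0$. Then $P_s\psi$ is non-increasing, and $P_{r+s}\psi\leq P_r(P_s\psi)$.
\end{lemma}

\begin{proof}
Let $u_n(y,s)=\EE_y[h^{N_s}\psi(X_s);N_s<n]$. Then $u_0=0$ and $u_n(y,s)$ increases to $P_s\psi(y)$. Decomposing at the first division, we get
\[
 u_{n+1}(y,s)=\EE_y\,\Gamma_n(Z,y+s)\,,\qquad
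 \Gamma_n(z,b)=\begin{cases}h\,\EE\,u_n(z-A,\,b-z)&\text{if }z\leq b\,,\\ \psi(b)&\text{if }z>b\,.\end{cases}
\]
We prove the following properties by induction on $n$:
\begin{enumerate}
\item[(a)] $u_n(y,s)\leq\psi(y+s)$;
\item[(b)] $t\mapsto u_n(y+t,s-t)$ is non-decreasing on $[0,s]$;
\item[(c)] $u_n(y,s)$ is non-increasing in $y$.
\end{enumerate}
They hold for $n=0$. Assume that they hold for $n$. For $z\leq b$, (a) gives
\[
 \Gamma_n(z,b)\leq h\,\EE\,\psi(b-A)\leq q\,\psi(b)\leq\psi(b)\,.
\]
This proves (a) for $n+1$. Together with (b), it also shows that $\Gamma_n(\cdot,b)$ is non-decreasing on $\RR$.

By (H2), $S(y,z)\leq S(t,z)$ for $y\leq t\leq z$, so $Z$ is stochastically non-decreasing in the birth size. Since $u_{n+1}(y+t,s-t)=\EE_{y+t}\,\Gamma_n(Z,y+s)$, we obtain (b) for $n+1$.

Finally, $\Gamma_n(y+\xi,y+s)$ is non-decreasing in $\xi$, and it is non-increasing in $y$ by (c) and the monotonicity of $\psi$. By (H3), $\xi$ is stochastically non-increasing in $y$. This gives (c) for $n+1$.

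Letting $n\to\infty$, we see that $P_s\psi$ is non-increasing and that $P_s\psi(y)=\EE_y\,\Gamma(Z,y+s)$, where $\Gamma=\lim\Gamma_n$ is non-decreasing in its first variable.

Now condition on the lineage up to clock $r$, with $N_r=n$, $Y_n=y'$ and $X_r=t$. The conditional probability that $Z_n>z$ is $S(y',z)/S(y',t)$ for $z\geq t$. By (H2), it is at most $S(t,z)$. The conditional expectation of $h^{N_{r+s}}\psi(X_{r+s})$ equals that of $h^n\,\Gamma(Z_n,t+s)$, and is therefore at most $h^n\,\EE_t\,\Gamma(Z,t+s)=h^nP_s\psi(t)$. Taking expectations concludes the proof.
\end{proof}

We also need estimates on the quantity
\[
 \Pi(y,s)=\EE_y\Bigl[h^{N_s}\exp\Bigl(\theta\sum_{i<N_s}A_i\Bigr)\Bigr]\,.
\]

\begin{lemma}
\label{lem.Pi}
There exists a measurable function $\bar\Pi\leq1$, independent of $L$, such that $\Pi\leq\bar\Pi$ and $\bar\Pi(y,s)\to0$ as $y\to\infty$ for each $s>0$. Moreover, with $E(y)=e^{\theta(L-y)}$, we have for $y<L$ and $\psi\in\C$
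\begin{equation}
\label{eq.Pbounds}
 P_s\psi(y)\leq P_sE(y)\leq e^{-\theta s}E(y)\,,\qquad P_s\psi(y)\leq\bar\Pi(y,s)\,\psi(y)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\PP$ be the law of the lineage when the law of $A$ is reweighted by $e^{\theta A}/\EE\,e^{\theta A}$. The event $\{N_s=n\}$ depends only on $\xi_0,\dots,\xi_n$ and $A_0,\dots,A_{n-1}$. Hence
\[
 \Pi(y,s)=\sum_{n\geq0}q^n\,\tilde\PP_y(N_s=n)\leq1\,.
\]
Let $y>0$ and $k\geq1$. If $N_s<k$, then $\xi_i>s/k$ for some $i<k$. If $A_0+\dots+A_{k-1}\leq y/2$, then $Y_i\geq y/2$ for all $i<k$. By (H3),
\[
 \Pi(y,s)\leq q^k+\tilde\PP(A_0+\dots+A_{k-1}>y/2)+k\,S(y/2,\,y/2+s/k)\,,
\]
where we may take for $S$ the original rule, which is larger than the forced one. Let $\bar\Pi(y,s)$ be the minimum of $1$ and of the infimum over $k$ of the right side, and let $\bar\Pi(y,s)=1$ for $y\leq0$. It tends to $0$ by (H4).

We have $X_s=y+s-\sum_{i<N_s}A_i$. This gives $P_sE(y)=e^{-\theta s}E(y)\Pi(y,s)$, and also $\psi(X_s)\leq\psi(y)\exp(\theta\sum_{i<N_s}A_i)$. Since $\psi\leq E$ on $(-\infty,L]$, \eqref{eq.Pbounds} follows.
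\end{proof}

\subsection{A super-solution of the adjoint eigenproblem}

For $\psi\in\C$ and $y<L$, we set
\[
 T\psi(y)=\int_0^\infty\kappa(s)\,P_s\psi(y)\,\dif s\,.
\]
By Lemma \ref{lem.mono}, $T\psi$ is non-increasing. Since $\kappa(s)\leq\kappa(0)e^{cs}$, \eqref{eq.Pbounds} gives $T\psi\leq\kappa(0)E/\varepsilon$.

\begin{proposition}
\label{prop.super}
There exists $\psi\in\C$ such that, on $(-\infty,L)$,
\[
 \psi(y)=1+\int_y^LT\psi(t)\,\dif t\,,\qquad \varphi:=\psi-T\psi/\theta\geq0\,,\qquad \K\varphi+\varepsilon\,\G\psi\leq\varphi\,.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a truncated equation.} Let $\psi_0=1$. We define recursively $\psi_{k+1}=1$ on $[L,\infty)$ and
\[
 \psi_{k+1}(y)=1+\int_y^L\min(T\psi_k,\theta\psi_k)(t)\,\dif t\,,\qquad y<L\,.
\]
The right side is monotone in $\psi_k$, so the sequence is non-decreasing. We have $0\leq-\psi_{k+1}'\leq\theta\psi_k\leq\theta\psi_{k+1}$ a.e., so $\psi_{k+1}\in\C$. In particular, $\psi_k\leq E$ on $(-\infty,L]$. By monotone convergence, the limit $\psi\in\C$ satisfies
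\[
 \psi(y)=1+\int_y^LF(t)\,\dif t\,,\qquad F:=\min(T\psi,\theta\psi)\quad\text{on }(-\infty,L)\,.
\]
We put $F(L)=0$. The function $F$ is non-negative and non-increasing. For the moment, we define $\varphi=\psi-F/\theta$, which is non-negative.

\medskip
\emph{Step 2: effect of a division.} Let $z\leq L$. By \eqref{eq.A} applied to $s\mapsto F(z-s)$,
\[
 \EE\,\psi(z-A)-\psi(z)=\EE\int_0^AF(z-s)\,\dif s\leq\alpha\,\EE F(z-A)\,.
\]
All terms are finite because $\EE\,e^{\theta A}<\infty$. By \eqref{eq.param}, we have
\[
 h\psi+(1-h)\varphi=\psi-(1-h)F/\theta\leq\psi-\alpha F\,.
\]
Therefore
\begin{equation}
\label{eq.jump}
 \EE\bigl[h\,\psi(z-A)+(1-h)\,\varphi(z-A)\bigr]\leq\psi(z)\,.
\end{equation}

\emph{Step 3: effect of a run.} Let $y<L$. During the life of the $n$-th cell,
\[
 g(\sigma_{n+1})\psi(Z_n)=g(\sigma_n)\psi(Y_n)+\int_{\sigma_n}^{\sigma_{n+1}}\bigl[g'(s)\psi(X_s)-g(s)F(X_s)\bigr]\dif s\,.
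\]
We multiply by $h^n$, take expectations and use \eqref{eq.jump} with $z=Z_n$. Setting $a_n=h^n\,\EE_y[g(\sigma_n)\psi(Y_n)]$, we get
\[
 a_{n+1}+(1-h)h^n\,\EE_y\bigl[g(\sigma_{n+1})\varphi(Y_{n+1})\bigr]
 \leq a_n+h^n\,\EE_y\int_{\sigma_n}^{\sigma_{n+1}}\bigl[g'(s)\psi(X_s)-g(s)F(X_s)\bigr]\dif s\,.
\]
The last terms form an absolutely convergent series, because $g+|g'|=O(e^{cs})$, $F\leq\theta\psi$, and \eqref{eq.Pbounds} holds. Since $a_0=\psi(y)$ and $a_n\geq0$, each $a_n$ is finite and summation over $n$ gives
\[
 \K\varphi\leq\psi+\int_0^\infty g'(s)\,P_s\psi\,\dif s-\G F\,.
\]
By \eqref{eq.kappa} and Lemma \ref{lem.mono},
\[
 \int_0^\infty(g'+\varepsilon g)(s)\,P_s\psi\,\dif s
 =\int_0^\infty\!\!\int_0^\infty g(r)\,\kappa(s)\,P_{r+s}\psi\,\dif s\,\dif r-\frac{T\psi}\theta
 \leq\G(T\psi)-\frac{T\psi}\theta\,.
\]
With $d:=T\psi-F\geq0$, the last two inequalities yield
\begin{equation}
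\label{eq.defect}
 \K\varphi+\varepsilon\,\G\psi+d/\theta\leq\varphi+\G d\qquad\text{on }(-\infty,L)\,.
\end{equation}

\emph{Step 4: the truncation is inactive.} At a point where $d>0$, we have $F=\theta\psi$ and hence $\varphi=0$. At such a point, \eqref{eq.defect} gives $d\leq\theta\,\G d$. This inequality is trivial where $d=0$, so it holds on $(-\infty,L)$. Moreover, $d\leq\kappa(0)E/\varepsilon$ and, by \eqref{eq.Pbounds},
\[
 \theta\,\G E\leq\theta\,\EE\Bigl[\frac1{\theta-W}\Bigr]\,E\,.
\]
The constant on the right side is smaller than $1$ by \eqref{eq.param}. Iterating $d\leq\theta\,\G d$, we obtain $d=0$. Thus $F=T\psi$, and \eqref{eq.defect} is the required inequality.
\end{proof}

To pass from the weighted population to the biomass, we need to control the dependence of $\psi$ on $L$.

\begin{lemma}
\label{lem.subexp}
The function $\psi=\psi_L$ of Proposition \ref{prop.super} satisfies $\log\psi_L(y_0)=o(L)$ as $L\to\infty$.
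\end{lemma}

\begin{proof}
By Lemmas \ref{lem.kappa} and \ref{lem.mono}, and since $T\psi\leq\theta\psi$,
\[
 \int_1^\infty\kappa(s)\,P_s\psi\,\dif s\leq e^c\int_0^\infty\kappa(s)\,P_1(P_s\psi)\,\dif s=e^cP_1(T\psi)\leq\theta e^cP_1\psi\,.
\]
It follows from \eqref{eq.Pbounds} that, for $y<L$,
\[
 \frac{T\psi(y)}{\psi(y)}\leq\omega(y):=\int_0^1\kappa(s)\,\bar\Pi(y,s)\,\dif s+\theta e^c\,\bar\Pi(y,1)\,.
\]
The function $\omega$ is bounded, does not depend on $L$, and tends to $0$ at $+\infty$ by dominated convergence. Since $\psi'=-T\psi$ a.e.\ and $\psi(L)=1$, we get $\log\psi_L(y_0)\leq\int_{y_0}^L\omega(y)\,\dif y=o(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{th.main}}

Since $\psi\geq1$, Proposition \ref{prop.super} gives $\K\varphi+\varepsilon\,\G1\leq\varphi$. Iterating and using \eqref{eq.laplace}, we obtain for the forced rule
\[
 \varepsilon\,\EE\int_0^\infty V_u\,e^{U_u-\lambda u}\,\dif u\leq\varphi(y_0)\leq\psi_L(y_0)\,.
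\]
Let $t>0$ and $L=y_0+v_+(t+1)$. No cell reaches log-size $L$ before time $t+1$, so the forced and the original lineages have the same law before this time. Restricting the integral to $[t,t+1)$, we get for the original rule
\[
 \varepsilon\,v_-\,e^{-\lambda(t+1)}\,\EE\,e^{U_t}\leq\psi_L(y_0)=e^{o(t)}\,,
\]
by Lemma \ref{lem.subexp}. By \eqref{eq.mto}, $\Lambda\leq\lambda$. Since $\lambda>\lambda_\gamma$ was arbitrary, $\Lambda\leq\lambda_\gamma$.

For the second inequality, let $\Delta=V-\lambda_\gamma$ and $Q=(1-\gamma)V+\gamma\lambda_\gamma$, so that $0<Q\leq v_+$. Equation \eqref{eq.lambda} reads $\EE[\Delta/Q]=0$. Since $Q=\lambda_\gamma+(1-\gamma)\Delta$,
\[
 \bar v-\lambda_\gamma=\EE\Bigl[\frac\Delta Q\bigl(\lambda_\gamma+(1-\gamma)\Delta\bigr)\Bigr]=(1-\gamma)\,\EE\Bigl[\frac{\Delta^2}Q\Bigr]\geq(1-\gamma)\,\frac{\var(V)}{v_+}\,.\qquad\qed
\]

\section{Lower bounds and optimality}
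\label{sec.lower}

All the lower bounds of this section come from the second part of Lemma \ref{lem.runs}, whose proof does not use (H2) or (H3).

\subsection{The threshold}

\begin{theorem}
\label{th.threshold}
Suppose that cells divide into $m$ equal parts, and fix $h$ and $y_0$.
\begin{enumerate}
\item If $\log m\leq1-h$, then $\Lambda\leq\bar v$ for every division rule and every $\rho$ satisfying Assumptions \ref{hyp}. The inequality is strict if $\log m<1-h$.
\item If $\log m>1-h$, there exist a sizer and a law $\rho$ satisfying Assumptions \ref{hyp} such that $\Lambda>\bar v$. The law $\rho$ can be taken with $\bar v=1$ and with support arbitrarily close to $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Point 1 is Theorem \ref{th.main} with $\alpha=\log m$. For Point 2, we may assume that $y_0=0$. Let $a=\log m$ and $\gamma=a/(1-h)>1$.

Consider first the rule with $xB(x)\equiv1/a$, under which the $\xi_n$ are independent exponential variables with mean $a$. Let $R_k$ be the length of the $k$-th run on the growth clock, and let $D_k$ be the change of log-size over this run, including its last division. The pairs $(R_k,D_k)$ are i.i.d. The variable $R_1$ is exponential with mean $\gamma$, and $D_1$ is centered with finite positive variance.

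Let $V=1\pm\eta$ with equal probabilities. For $\lambda=1$,
\[
 \log g(s)=-\frac{\eta^2s}{1-\eta^2}+\log\cosh\frac{\eta s}{1-\eta^2}\,.
\]
Since $0\leq\log\cosh x\leq x^2/2$, dominated convergence shows that, as $\eta\to0$,
\[
 \eta^{-2}\,\EE\log g(R_1)\longrightarrow\EE\bigl[R_1^2/2-R_1\bigr]=\gamma^2-\gamma>0\,.
\]
We fix $\eta$ small, and then $\lambda>1$ close to $1$, so that $\delta:=\EE\log g(R_1)>0$.

By the law of large numbers and the central limit theorem, there exists $p>0$ such that, for all large $n$, each of the two events
\[
 \Bigl\{\sum_{k\leq n}\log g(R_k)\geq n\delta/2\,,\quad \pm\sum_{k\leq n}D_k\in[0,\sqrt n]\Bigr\}
\]
has probability at least $2p$. We fix such an $n$ with $p\,e^{n\delta/2}\geq2$. We then choose $K$ such that, with probability at least $1-p$, the log-size stays within distance $K$ of its initial value during the first $n$ runs.

Now take a sizer such that $xB(x)$ is non-decreasing from $0$ to $\infty$ and equals $1/a$ for $|\log x|\leq K+\sqrt n$. Let $I=[-\sqrt n,\sqrt n]$ and $y\in I$. We use the event with sign $+$ if $y\leq0$ and the event with sign $-$ otherwise. This gives $\K^n\ind_I(y)\geq p\,e^{n\delta/2}\geq2$. Hence $\K^{jn}1(0)\geq2^j$ for all $j$, and $\Lambda\geq\lambda>1=\bar v$.
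\end{proof}

\subsection{Two-sided estimates and equality}

\begin{proposition}
\label{prop.lower}
\begin{enumerate}
\item Suppose that $h=0$ and that cells divide into $m$ equal parts. Then $\Lambda\geq\lambda_*$, where $\lambda_*$ is the solution of $m\,\EE[m^{-\lambda_*/V}]=1$.
\item Consider the perfect sizer with $y_0<0$, binary uniform fractions and $h\leq1/2$. Then $\Lambda=\lambda_\gamma$ with $\gamma=1/(2(1-h))$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $a=\log m$ and $0<\lambda<\lambda_*$, so that $g(a)>1=g(0)$. The function $\log g$ is convex, and its slope $b$ at $a$ is positive. Since $\sum_{i<n}(\xi_i-a)=Y_n-y_0$,
\[
 \K^n1(y_0)=\EE\prod_{i<n}g(\xi_i)\geq g(a)^n\,\EE\,e^{b(Y_n-y_0)}\geq g(a)^n\,e^{-by_0}\bigl(\EE\,e^{-Y_n}\bigr)^{-b}\,.
\]
By (H4), there exists $y_1$ such that $m\,\EE_ye^{-\xi}\leq1/2$ for $y\leq y_1$. Hence $\EE\,e^{-Y_{n+1}}\leq\frac12\EE\,e^{-Y_n}+me^{-y_1}$, and $\EE\,e^{-Y_n}$ is bounded. It follows that $\K^n1(y_0)\to\infty$, so $\Lambda\geq\lambda$.

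2. Here $\xi_n=A_{n-1}$ for $n\geq1$. The lengths of the runs are therefore independent and, except for the first one, exponential with mean $\gamma$. Thus $\K^k1(y_0)$ is a positive constant times $(\EE[1/(1-\gamma W)])^{k-1}$, which is unbounded if $\lambda<\lambda_\gamma$. The reverse inequality is Theorem \ref{th.main}.
\end{proof}

\begin{remark}
Point 2 is a case of exponential growth with uniform fragmentation, the setting solved explicitly in \cite{DRT}. It shows that the first inequality of Theorem \ref{th.main} is attained.

In Olivier's setting ($m=2$, equal parts, $h=0$), we have $\lambda_*\leq\Lambda\leq\lambda_{\log2}$ for all admissible rules. If $V=1+\eta\,\zeta$ with $\zeta$ bounded, centered and of unit variance, a Taylor expansion of the two equations gives
\[
 (1-\log2)\,\eta^2+O(\eta^3)\;\leq\;1-\Lambda\;\leq\;\Bigl(1-\frac{\log2}2\Bigr)\eta^2+O(\eta^3)\,.
\]
The coefficient on the right is the one found in \cite{LA1,LA2}. For $\eta=0.2$, the two leading terms are $1.2\%$ and $2.6\%$, in agreement with the simulations of \cite{Olivier}.
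\end{remark}

\subsection{Counterexamples}

Corollary \ref{cor.olivier} does not extend to arbitrary fractions or to arbitrary division rates.

\begin{proposition}
\label{prop.counter}
Let $h=0$ and $m=2$. We can have $\Lambda>\bar v$
\begin{enumerate}
\item for the perfect sizer, with fractions $1/100$ and $99/100$;
\item for equal mitosis, with a sizer satisfying all of Assumptions \ref{hyp} except {\rm(H3)}.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $y_0<0$, and let $V$ be uniform on $\{1/2,3/2\}$. As above, $\K^k1(y_0)$ is a positive constant times $(\EE\,g(A))^{k-1}$. We have $\EE\,g(A)=\EE[0.01^{\lambda/V}+0.99^{\lambda/V}]$. At $\lambda=1$, this is larger than $(0.98+1.03)/2>1$. It remains larger than $1$ for some $\lambda>1=\bar v$.

2. Let $a=\log2$, and let $\delta>0$ be small. For $j=0,1,2$, let $I_j=[\,j(a-\delta),\,j(a-\delta)+\delta/2\,)$. Below the right end of $I_2$, we take a continuous hazard $e^yB(e^y)$ which vanishes outside these intervals and has integrals $\log(3/2)$, $\log3$ and $\infty$ on $I_0$, $I_1$ and $I_2$. We set $S(y,z)=0$ when $z$ is at or beyond this end, and we take $y_0<0$. A cell entering $I_0$, $I_1$ or $I_2$ divides there with probability $1/3$, $2/3$ or $1$ respectively.

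A division in $I_j$ with $j\geq1$ produces daughters just below $I_{j-1}$, and a division in $I_0$ produces daughters below $I_0$. The index of the interval containing $Z_n$ is therefore a Markov chain on $\{0,1,2\}$ with transition matrix
\[
 \begin{pmatrix}1/3&4/9&2/9\\1/3&4/9&2/9\\0&2/3&1/3\end{pmatrix}.
\]
Its invariant law is $(1/4,1/2,1/4)$. The steps at which the index decreases have asymptotic frequency $\frac12\cdot\frac13+\frac14\cdot\frac23=\frac13$, and at these steps $\xi_n\leq3\delta/2$.

Let $V=v_-$ with probability $1/20$ and $V=v_1:=(20-v_-)/19$ otherwise, so that $\bar v=1$. Take $\lambda=1$ and $w_1=1-1/v_1$. At every step,
\[
 \log g(\xi_n)\geq w_1\xi_n+\log(19/20)\,.
\]
At a step where the index decreases, $\log g(\xi_n)\geq w_1\xi_n-C\delta$, where $C$ depends only on $v_-$. The sequence $(Y_n)$ is bounded, so $n^{-1}\sum_{i<n}\xi_i\to a$. By Jensen's inequality,
\[
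 \liminf_{n\to\infty}\frac1n\log\K^n1(y_0)\geq w_1\log2+\frac23\log\frac{19}{20}-C\delta\,.
\]
As $v_-\to0$, $w_1\to1/20$, and $\frac1{20}\log2>0.0346>0.0342>\frac23\log\frac{20}{19}$. The right side is therefore positive if we choose $v_-$ small and then $\delta$ small. Since the $\xi_n$ are bounded, the left side remains positive for some $\lambda>1$, and $\Lambda\geq\lambda>\bar v$.
\end{proof}

\section{Application to invasion in a chemostat}
\label{sec.chemostat}

As in \cite{CCF}, consider a rare mutant in a chemostat occupied by a resident strain at equilibrium. Each cell is washed out at the dilution rate $D$. Suppose that all resident cells grow exponentially at a common rate. At equilibrium the resident biomass is constant, so this rate equals $D$. As long as the mutant is rare, we model it by the process of Section \ref{sec.model} with independent deaths at rate $D$.

\begin{corollary}
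\label{cor.invasion}
Under Assumptions \ref{hyp}, suppose that $\gamma=\alpha/(1-h)\leq1$, that the fractions are bounded away from $0$, and that no cell divides below some positive size. If $D>\lambda_\gamma$, the mutant population dies out almost surely, and its extinction time has an exponential tail. This holds in particular if
\[
 \bar v<D+(1-\gamma)\,\frac{\var(V)}{v_+}\,.
\]
\end{corollary}

\begin{proof}
The sizes of all cells are bounded below by some $x_*>0$. With washout, the expected biomass at time $t$ is $e^{-Dt}\,\EE M_t$. The probability that the mutant is alive at time $t$ is therefore at most $e^{-Dt}\,\EE M_t/x_*$, which decays exponentially by Theorem \ref{th.main}.
\end{proof}

Hence, when $\gamma<1$, a mutant with variable rates cannot invade a homogeneous resident with the same mean rate. It needs an advantage in the mean at least proportional to its variance, however it tunes its size control within Assumptions \ref{hyp}.

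Two questions are left open here. We have compared a variable population with a homogeneous one, and have not shown that $\Lambda$ decreases as a given law $\rho$ is spread out. We have also used exponential growth of individual cells, through \eqref{eq.mto}, so other growth laws are not covered.

\begin{thebibliography}{99}

\bibitem{BP} R.~E. Barlow and F.~Proschan. \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston, 1975.

\bibitem{BW} J.~Bertoin and A.~R. Watson. A probabilistic approach to spectral analysis of growth-fragmentation equations. \emph{J. Funct. Anal.} 274 (2018).

\bibitem{CCF} F.~Campillo, N.~Champagnat and C.~Fritsch. Links between deterministic and stochastic approaches for invasion in growth-fragmentation-death models. \emph{J. Math. Biol.} 73 (2016). arXiv:1509.08619.

\bibitem{DHKR} M.~Doumic, M.~Hoffmann, N.~Krell and L.~Robert. Statistical estimation of a growth-fragmentation model observed on a genealogical tree. \emph{Bernoulli} 21 (2015).

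\bibitem{DRT} M.~Doumic, A.~Rat and M.~Tournus. Comparison between effective and individual fitness in a heterogeneous population. Preprint, 2025.

\bibitem{GT} A.~Genthon and P.~Thomas. Cell size control in bacteria is modulated through extrinsic noise, single-cell- and population-growth. arXiv:2601.05193, 2026.

\bibitem{Kingman} J.~F.~C. Kingman. \emph{Regenerative Phenomena}. Wiley, 1972.

\bibitem{Kiviet} D.~J. Kiviet et al. Stochasticity of metabolism and growth at the single-cell level. \emph{Nature} 514 (2014).

\bibitem{LA1} J.~Lin and A.~Amir. The effects of stochasticity at the single-cell level and cell size control on the population growth. \emph{Cell Systems} 5 (2017).

\bibitem{LA2} J.~Lin and A.~Amir. From single-cell variability to population growth. \emph{Phys. Rev. E} 101 (2020).

\bibitem{Olivier} A.~Olivier. How does variability in cell aging and growth rates influence the Malthus parameter? \emph{Kinet. Relat. Models} 10 (2017).

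\bibitem{RT} A.~Rat and M.~Tournus. Growth-fragmentation model for a population presenting heterogeneity in growth rate: Malthus parameter and long-time behavior. Preprint.

\bibitem{Taheri} S.~Taheri-Araghi et al. Cell-size control and homeostasis in bacteria. \emph{Curr. Biol.} 25 (2015).

\end{thebibliography}

\end{document}
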